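\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{\textbf{Nonzero-sum stochastic differential games involving impulse controls: existence of perfect $\eps$-equilibria}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ players who act by impulses on a multidimensional, possibly degenerate, diffusion and who have unrelated bounded payoffs. Each intervention is assumed to cost its author more than it pays to the others, in suitable units. We prove that for every $\eps>0$ the game has an $\eps$-Nash equilibrium in pure strategies, which is also approximately subgame perfect. Counterexamples show that exact pure equilibria and pure Markov perfect $\eps$-equilibria may fail to exist, and that the threshold in the condition on the costs is sharp.
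\end{abstract}

\section{Introduction}

Zero-sum stochastic differential games in which both players use impulse controls were treated with viscosity methods by Cosso \cite{C13}, who proved that the value exists and solves a double-obstacle quasi-variational inequality. His assumptions on the costs were later weakened by El Asri and Mazid \cite{EM20}.

Most applications, such as exchange rate management or pollution control, are not zero-sum. A\"id, Basei, Callegaro, Campi and Vargiolu \cite{ABCCV20} formulated the general two-player nonzero-sum impulse game and replaced the equation of \cite{C13} by a system of quasi-variational inequalities. They proved a verification theorem: a sufficiently regular solution of the system yields a Nash equilibrium. Basei, Cao and Guo \cite{BCG22} extended it to $N$ players; see also Ferrari and Koch \cite{FK19}. These results give an equilibrium only when a candidate can be computed, which has been done in a few essentially one-dimensional examples (see the discussion in Zabaljauregui \cite{Z19}). To our knowledge, no general existence theorem is available, even for two players and approximate equilibria.

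More is known about neighbouring problems. For continuous controls, Buckdahn, Cardaliaguet and Rainer \cite{BCR04} constructed $\eps$-Nash equilibria from zero-sum punishments. For two-player stopping games we refer to Hamad\`ene and Zhang \cite{HZ10} and to Laraki and Solan \cite{LS13}. Zhou \cite{Zh15} obtained pure $\eps$-Nash equilibria for $N$ players who each stop once, with payoffs continuous in the stopping times. Laraki, Solan and Vieille \cite{LSV05} proved that deterministic two-player timing games have subgame perfect $\eps$-equilibria. They also showed that with three players existence fails when simultaneous moves carry their own payoffs. In an impulse game the number of moves is unbounded, their order matters, and they change the dynamics.

Let us describe the problem. Between interventions the state solves
\begin{equation}\label{E:X}
dX_s=b(X_s)\,ds+\sigma(X_s)\,dW_s .
\end{equation}
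At any time before the horizon $T\leqslant\infty$, player $j$ may move the state from $x$ to $\Gamma_j(x,\xi)$. He then pays $c_j(x,\xi)$, and every other player $i$ receives $\chi_{ij}(x,\xi)\geqslant0$. As in \cite{C13,ABCCV20}, simultaneous attempts are resolved by a fixed order of priority. Each player also has a running gain and a terminal payoff. The only relation that we impose between the data of different players is the \emph{friction condition}: for some positive constants $\lambda_1,\dots,\lambda_N,\kappa$,
\begin{equation}\label{E:friction}
\sum_{i\neq j}\lambda_i\chi_{ij}(x,\xi)\leqslant\lambda_jc_j(x,\xi)-\kappa\qquad\text{for all }j,x,\xi .
\end{equation}
When there are no gains, it simply says that the costs are bounded away from zero.

Our main result, Theorem \ref{T:Main}, states that every such game has a pure $\eps$-Nash equilibrium for every $\eps>0$. This is the nonzero-sum counterpart of the existence of a value. The profile remains an $\eps$-equilibrium off the equilibrium path. For a finite horizon and nonexpansive impulses (translations, resets, switches), the expected gain from a deviation is at most $\eps$ after \emph{every} history. In general, the same holds after all histories up to any prescribed length. For nonexpansive impulses the bound holds almost surely in two cases: deterministic games with a finite horizon, and discounted games with additive noise and dissipative drift.

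A plain discretization of time does not prove this. Equilibrium values of a discrete game may oscillate wildly in the state. A player who watches the noise between two dates can then foresee a bad continuation and preempt it. We overcome this with three devices.

The first is a combinatorial alternative (Lemma \ref{L:Local}). Either an immediate intervention enforces itself through the priority rule, or every continuation can be replaced, by means of a chain of delayed threats, with one that nobody wishes to preempt. The latter property is convex, so it survives conditional expectation. Second, the players follow a fictitious copy of the state, which forgets the noise of the current step whenever somebody intervenes. Thus nothing can be gained from that noise. Steps shrink geometrically with the number of interventions, and the copy stays close to the true state. Third, the fictitious game pays everybody a small bonus at each intervention, which absorbs the errors however many interventions a deviator provokes.

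Several ingredients are classical. Following a fictitious motion goes back to Krasovskii and Subbotin \cite{KS88}, and Markov chain approximation to Kushner \cite{KD01}. Preemption was analysed by Fudenberg and Tirole \cite{FT85}, and threats to stop shortly afterwards are used in \cite{LSV05}. The passage to the limit along truncated games follows Fudenberg and Levine \cite{FL83}.

Section \ref{S:Game} defines the game. In Section \ref{S:DPP} we solve a dynamic programming problem on a tree, and in Section \ref{S:Strat} we turn its solution into strategies. Section \ref{S:Exist} contains the existence theorem and Section \ref{S:Ex} the counterexamples.

\section{The Stochastic Differential Game}\label{S:Game}

Let $W$ be a $d$-dimensional Wiener process on a complete probability space, with augmented natural filtration $(\F_t)_{t\geqslant0}$. We fix $N\geqslant2$, an initial state $x_0\in\R^n$, a horizon $T\in(0,\infty]$ and a discount rate $\rho\geqslant0$. If $T=\infty$, we require $\rho>0$ and the terminal payoffs are zero. The actions of player $j$ lie in a nonempty closed subset $U_j$ of a Euclidean space. We refer to the following four assumptions together as \textbf{(H)}.

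\begin{enumerate}
\item[\textbf{(H$_{b,\sigma}$)}] The maps $b\colon\R^n\to\R^n$ and $\sigma\colon\R^n\to\R^{n\times d}$ are $L$-Lipschitz. If $T<\infty$, they are also bounded by $L$.
\item[\textbf{(H$_{\Gamma}$)}] For some $\Lambda\geqslant1$, the maps $\Gamma_j\colon\R^n\times U_j\to\R^n$ satisfy
\[
|\Gamma_j(x,\xi)-\Gamma_j(x',\xi')|\leqslant\Lambda|x-x'|+L|\xi-\xi'| .
\]
\item[\textbf{(H$_{f,g}$)}] The running gains $f=(f_i)$ and the terminal payoffs $g=(g_i)$ are bounded, uniformly continuous maps from $\R^n$ to $\R^N$.
\item[\textbf{(H$_{c,\chi}$)}] The functions $c_j,\chi_{ij}\colon\R^n\times U_j\to[0,\infty)$, $i\ne j$, are uniformly continuous and satisfy \eqref{E:friction}. For some $\xi_j^0\in U_j$ the function $c_j(\cdot,\xi_j^0)$ is bounded. For every $x$ the sublevel sets of $c_j(x,\cdot)$ are bounded.
\end{enumerate}

Dependence on time is included by making time a coordinate of the state. We write $r^j(x,\xi)\in\R^N$ for the vector with entries $r^j_j=-c_j$ and $r^j_i=\chi_{ij}$, $i\neq j$. Inequalities between vectors are meant componentwise.

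\begin{definition}
An \textup{impulse control} is a sequence $(\tau_m,\iota_m,\xi_m)_{m\geqslant1}$, where $(\tau_m)$ is a nondecreasing sequence of stopping times valued in $[0,T)\cup\{\infty\}$, and the player $\iota_m$ and the action $\xi_m\in U_{\iota_m}$ are $\F_{\tau_m}$-measurable. A \textup{history} $H$ consists of a $[0,T)$-valued stopping time $\theta$ and an impulse control with a finite (random) number $\mu$ of finite times $\tau_m$, none of which exceeds $\theta$.
\end{definition}

The state starts from $x_0$ and solves \eqref{E:X} between interventions. The $m$-th intervention moves it from its current value, denoted by $X_m^-$, to $\Gamma_{\iota_m}(X_m^-,\xi_m)$. Several interventions may follow one another at the same time. A \emph{record} is a finite list of triples (time, player, action) with nondecreasing times.

\begin{definition}
A \textup{strategy} for player $i$ is a map $\alpha_i(s,\omega,h)\in U_i\cup\{\mathrm{wait}\}$, jointly measurable for the progressive $\sigma$-field in $(s,\omega)\in[0,T)\times\Omega$ and the Borel $\sigma$-field in the record $h$. For all $(\omega,h)$, the set $\{s:\alpha_i(s,\omega,h)\neq\mathrm{wait}\}$ must contain the limits of its decreasing sequences.
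\end{definition}

This class contains the open-loop controls, and the feedback rules with closed intervention regions used in \cite{ABCCV20}. A profile $\alpha=(\alpha_1,\dots,\alpha_N)$ continues a history $H$ as follows. The next intervention occurs at the first time $s\geqslant\theta$ at which some player does not wait, given the current record. Among these players, the one with the smallest index is the only one to act and to pay. The record is updated, and the rule is applied again from time $s$ included. By the d\'ebut theorem, this defines an impulse control. The realized payoff of player $i$ after $H$ is
\[
\Pi_i=\int_\theta^Te^{-\rho(s-\theta)}f_i(X_s)\,ds+\sum_{m>\mu,\ \tau_m<\infty}e^{-\rho(\tau_m-\theta)}r_i^{\iota_m}(X_m^-,\xi_m)+e^{-\rho(T-\theta)}g_i(X_T).
\]
We call $\alpha$ \emph{admissible after $H$} if the discounted sum of all the costs paid after $H$ is integrable. By \eqref{E:friction}, the interventions then do not accumulate and $\Pi_i$ is integrable.

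We do not restrict deviations to admissible ones, since a player could otherwise forbid a deviation by threatening to intervene infinitely often. Let $\Pi_i^p$ be the realized payoff when only the first $p$ interventions after $H$ are executed. For an arbitrary profile we set
\[
J_i(H;\alpha):=\limsup_{p\to\infty}\E[\Pi_i^p\,|\,\F_\theta],
\]
with the convention $\infty-\infty=\infty$. If $\alpha$ is admissible after $H$, dominated convergence gives $J_i(H;\alpha)=\E[\Pi_i|\F_\theta]$.

\begin{definition}\label{D:Eq}
A profile $\alpha$ is an \textup{$\eps$-equilibrium after $H$} if it is admissible after $H$ and, for every player $i$ and every strategy $\alpha_i'$,
\[
\E\big[\big(J_i(H;\alpha_i',\alpha_{-i})-J_i(H;\alpha)\big)^+\big]\leqslant\eps .
\]
It is an \textup{$\eps$-Nash equilibrium} if this holds for the history with $\theta=\mu=0$.
\end{definition}

\begin{rmk}
For $\eps=0$, the validity of Definition \ref{D:Eq} after all histories is subgame perfection. For $\eps>0$ it implies that, whatever the players have done so far, a deviation gains at most $\sqrt\eps$ outside an event of probability $\sqrt\eps$. Perfection up to an event of small probability was used for stopping games in discrete time by Mashiah-Yaakovi \cite{MY14}.
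\end{rmk}

No exceptional event will be needed under the following additional assumption.

\begin{enumerate}
\item[\textbf{(H$_0$)}] We have $\Lambda=1$. Moreover, either $T<\infty$ and $\sigma=0$, or $T=\infty$, $\sigma$ is constant and $\langle b(x)-b(x'),x-x'\rangle\leqslant0$ for all $x,x'$.
\end{enumerate}

In Sections \ref{S:DPP}--\ref{S:Exist} we multiply the payoff of player $i$ by $\lambda_i$, so that we may take $\lambda_i=1$. We denote by $\mathcal X^{t,x}_s$ a version of the solution of \eqref{E:X} started from $(t,x)$ that is jointly continuous in $(t,x,s)$. Such a version exists for Lipschitz coefficients \cite[Chapter II]{K84}. By discrete approximation, $t$ may be replaced with a stopping time $S$, and $x$ with an $\F_S$-measurable variable.

\section{Dynamic Programming on a Tree}\label{S:DPP}

We first consider a single decision. Fix $y^1,\dots,y^N\in\R^N$, where $y^j$ stands for the payoff vector when player $j$ makes his best intervention. Put $M:=(y^1_1,\dots,y^N_N)$. In the next definition, $A$ is the set of players who try to intervene during some time interval, $u$ is the resulting payoff vector, and $u'$ is the payoff vector if the interval passes without intervention.

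\begin{definition}\label{D:Cons}
A \textup{race} is a pair $\{j,j'\}$ with $j<j'$, such that $y^{j'}_j\leqslant M_j$ and $y^j_i\geqslant M_i$ for all $i<j$. A triple $(A,u,u')$ is \textup{consistent} if one of the following holds:
\begin{enumerate}
\item[\textup{(a)}] $A=\emptyset$ and $u=u'\geqslant M$;
\item[\textup{(b)}] $A=\{j\}$, $u=y^j$, $u'_j\leqslant M_j$, and $u_i\geqslant M_i$ for all $i<j$;
\item[\textup{(c)}] $A$ is a race and $u=y^{\min A}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:Local}
Suppose that there is no race. Then for every $y\in\R^N$ there exist consistent triples $(A_q,u^q,u^{q+1})$, $1\leqslant q\leqslant N$, with $u^{N+1}=y$ and $u^1\geqslant M$.
\end{lemma}

\begin{proof}
Put $v^0:=y$. As long as $v^{l-1}\geqslant M$ fails, let $j_l$ be the smallest $i$ with $v^{l-1}_i<M_i$, and put $v^l:=y^{j_l}$. Consecutive terms of $(j_l)$ are different, because $v^l_{j_l}=M_{j_l}$.

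Suppose that $j_l<j_{l-1}$ for some $l$. The sequence cannot decrease forever, so we can choose such an $l$ for which either the sequence stops at $l$ or $j_{l+1}>j_l$. In both cases $y^{j_l}_i\geqslant M_i$ for $i<j_l$. Since also $y^{j_{l-1}}_{j_l}<M_{j_l}$, the pair $\{j_l,j_{l-1}\}$ is a race, a contradiction.

Hence the sequence is strictly increasing, and it stops at some $\bar l\in\{0,\dots,N\}$ with $v^{\bar l}\geqslant M$. It follows that every triple $(\{j_l\},v^l,v^{l-1})$ satisfies (b). We list $N-\bar l$ copies of $(\emptyset,v^{\bar l},v^{\bar l})$, followed by these triples for $l=\bar l,\dots,1$.
\end{proof}

We now build the tree. Fix $\eta,\delta\in(0,1]$ with $\eta\leqslant\kappa/(2N)$, and put $\delta_k:=2^{-k}\delta$. Let $\hat r^j_i:=r^j_i+\eta$, so that
\begin{equation}\label{E:rhat}
\hat r^j_i\geqslant0\quad(i\neq j),\qquad\qquad\sum_i\hat r^j_i\leqslant-\kappa/2 .
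\end{equation}
Let $U_j^m$ be a maximal $\delta_m$-separated subset of $U_j$ containing $\xi_j^0$. Let $\xi\mapsto[\xi]_m$ be a Borel map that sends each point of $U_j$ to a nearest point of $U_j^m$.

Every node $\nu$ has a depth $k$, a counter $m\leqslant k$ and a label $(t,x)\in[0,T)\times\R^n$. The root has $k=m=0$ and label $(0,x_0)$. A node that is not a leaf is called \emph{ordinary} if $t<T-4\delta$, and \emph{late} otherwise. It has two kinds of children.

\emph{Move children.} For every $j$ and every $a\in U_j^m$ there is a child $\nu_{j,a}$, with counter $m+1$ and label $(t,\Gamma_j(x,a))$.

\emph{Chance children.} These have counter $m$. A late node has a single chance child, of probability one, which is a leaf with label $(t,x)$. For an ordinary node, choose a Borel map $\mathrm{rd}_\nu$ of $[t,t+\delta_m]\times\bar B_{\delta_m}(x)$ into itself, with finite range, that changes time and state by at most $\delta_k/(N+1)$ each. There is one chance child $\nu'$ for each point of the range, labelled by that point. Its probability $\pi(\nu')$ is given by the law of
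\[
\mathrm{rd}_\nu\big(t+R,\mathcal X_R^{0,x}\big),\qquad R:=\inf\{s\geqslant0:\ s\vee|\mathcal X^{0,x}_s-x|\geqslant\delta_m\}.
\]

The tree is countable. Write $\|f\|:=\max_i\sup|f_i|$, define $\|g\|$ in the same way, and put
\[
B(t):=\|f\|\int_0^{T-t}e^{-\rho s}ds+\|g\|,\qquad B:=B(0).
\]

\begin{proposition}\label{P:DPP}
Under assumption \textup{\textbf{(H)}} there is a map $V$ from the nodes to $\R^N$, equal to $g(x)$ at each leaf with label $(t,x)$, such that the following holds at every other node $\nu$, with label $(t,x)$ and counter $m$.
\begin{enumerate}
\item[\textup{(i)}] For each $j$, the function $a\mapsto\hat r^j_j(x,a)+V_j(\nu_{j,a})$ has a maximizer $a_j=a_j(\nu)$ in $U_j^m$. We put $y^j:=\hat r^j(x,a_j)+V(\nu_{j,a_j})$, and we apply Definition \ref{D:Cons} to these vectors.
\item[\textup{(ii)}] For every chance child $\nu'$, with label $(t',x')$, there are consistent triples $(A_q(\nu'),u^q(\nu'),u^{q+1}(\nu'))$, $1\leqslant q\leqslant N$, such that
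\begin{equation}\label{E:DPP}
\begin{aligned}
u^{N+1}(\nu')&=f(x)\int_0^{t'-t}e^{-\rho s}ds+e^{-\rho(t'-t)}V(\nu'),\\
V(\nu)&=\sum_{\nu'}\pi(\nu')\,u^1(\nu').
\end{aligned}
\end{equation}
\item[\textup{(iii)}] There is a set $A_0$ such that either $A_0=\emptyset$ and $u^1(\nu')\geqslant M$ for all $\nu'$, or $A_0$ is a race and $A_q(\nu')=A_0$ for all $q$ and $\nu'$.
\item[\textup{(iv)}] The entries of $V(\nu)$ and of all the $u^q(\nu')$ are bounded in absolute value by $2NB$. Those of $r^j(x,a_j)$ are bounded by $C_0:=4NB+\max_j\sup c_j(\cdot,\xi_j^0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Consider the compact convex sets
\[
\mathcal K_t:=\Big\{v\in\R^N:\ \min_iv_i\geqslant-B(t),\ \sum_iv_i\leqslant NB(t)\Big\}\subset[-2NB,2NB]^N .
\]
Cut the tree at depth $D$. Put $V=0$ at that depth, and $V=g(x)$ at the leaves of smaller depth. We proceed backwards, and show that $V(\nu)\in\mathcal K_t$ at each node with time label $t$.

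Suppose that this holds at the children of $\nu$. An action $a$ that does at least as well as $\xi^0_j$ in (i) satisfies $c_j(x,a)\leqslant C_0$. Only finitely many points of $U_j^m$ have this property, so a maximizer exists. The bound on $r^j(x,a_j)$ follows from $0\leqslant\chi_{ij}\leqslant c_j$.

Define $u^{N+1}(\nu')$ by \eqref{E:DPP}. It lies in $\mathcal K_t$ by the definition of $B(t)$. If there is a race, take it as $A_0$ and as every $A_q(\nu')$. Otherwise put $A_0=\emptyset$ and apply Lemma \ref{L:Local} to each $u^{N+1}(\nu')$.

We claim that in a consistent triple $u'\in\mathcal K_t$ implies $u\in\mathcal K_t$. This is clear in case (a). In the other cases $u=y^j$, and \eqref{E:rhat} gives
\[
\sum_iy^j_i\leqslant NB(t),\qquad y^j_i\geqslant-B(t)\quad(i\neq j).
\]
The remaining entry $y^j_j=M_j$ is at least $u'_j$ in case (b), and at least $y_j^{j'}$ in case (c). Both numbers are at least $-B(t)$, which proves the claim. Therefore all the $u^q(\nu')$ lie in $\mathcal K_t$, and so does the average $V(\nu)$ defined by \eqref{E:DPP}.

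\emph{Step 2.} At a fixed node, the actions $a_j$ and the sets $A_0$, $A_q(\nu')$ range over a finite collection that does not depend on $D$. By a diagonal argument there is a sequence $D\to\infty$ along which, at every node, these objects are eventually constant and the vectors $V(\nu)$, $u^q(\nu')$ converge. Properties (i)--(iv) consist of equalities and weak inequalities, each involving finitely many nodes. Hence they pass to the limit.
\end{proof}

\section{The Strategies}\label{S:Strat}

Fix a tolerance $\gamma\geqslant4\delta$. To every impulse control we associate a walk $\nu_0,\nu_1,\dots$ down the tree, starting from the root at time $S_0=0$. Suppose that step $k$ begins at time $S_k$ at the node $\nu_k$, with label $(t_k,x_k)$ and counter $m_k$. The first $m_k$ interventions have then been processed. During the step, $X$ denotes the state produced by these interventions.

We define a fictitious state $\hat X$, times $S_k=R_0<R_1<\dots<R_{N+1}$, and a chance child $\nu'$ of $\nu_k$. These objects do not depend on later interventions.

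If $\nu_k$ is ordinary, put $\hat X_s:=\mathcal X^{S_k,x_k}_s$. Let $R_{q+1}$ be the first time $s\geqslant R_q$ at which $(s-R_q)\vee|\hat X_s-\hat X_{R_q}|$ reaches the level
\[
\delta_{m_k}\quad\text{if }q=0,\qquad\qquad\delta_k/(N+1)\quad\text{if }1\leqslant q\leqslant N .
\]
Let $\nu'$ be the chance child with label $\mathrm{rd}_{\nu_k}(t_k+R_1-S_k,\hat X_{R_1})$.

If $\nu_k$ is late, put $\hat X_s:=x_k$. Let the times $R_q$ divide $[S_k,T]$ into $N+1$ equal parts, and let $\nu'$ be the leaf.

In both cases $\nu'$ is known at time $R_1$, and its conditional law given $\F_{S_k}$ is $\pi$. We call $[R_q,R_{q+1})$ \emph{phase $q$}. The step ends at the time $S_{k+1}$ of the first of the following events, ties being resolved in the order listed.

\begin{enumerate}
\item \emph{Failure:} $|X_s-x_k|\geqslant\gamma$. The walk stops. We put $\zeta:=s$, $m_\zeta:=m_k$ and $t_{k+1}:=t_k$.
\item \emph{Completion:} $s=R_{N+1}$. We put $\nu_{k+1}:=\nu'$. The walk stops if this node is a leaf.
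\item \emph{Intervention:} the next intervention is made, by player $j$ with action $\xi$. We put $\nu_{k+1}:=(\nu_k)_{j,a}$, where $a=[\xi]_{m_k}$.
\end{enumerate}

If no failure occurs, we put $\zeta:=\infty$. The next two lemmas compare the labels of the walk with the true time and the true state.

\begin{lemma}\label{L:Clock}
Under assumption \textup{\textbf{(H)}}, the following holds for every impulse control.
\begin{enumerate}
\item[\textup{(i)}] We have $|s-t_k|\leqslant4\delta$ for $s\in[S_k,S_{k+1}]$. Ordinary steps end before $T$, and late steps lie in $[T-8\delta,T]$.
\item[\textup{(ii)}] We have $\sum_k|(S_{k+1}-S_k)-(t_{k+1}-t_k)|\leqslant12\delta$.
\item[\textup{(iii)}] Almost surely, the steps can accumulate at a finite time only if the interventions do.
\end{enumerate}
\end{lemma}

\begin{proof}
An ordinary step contributes at most $\delta_k$ to the sum in (ii) if it is completed, and at most $\delta_k+\delta_{m_k}$ otherwise. Each value of the counter occurs in at most one uncompleted step. Thus the ordinary steps contribute at most $4\delta$ in total. The same bound holds if the current step is cut at time $s$, and this gives (i) for ordinary steps.

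All late steps have the same time label $t_k\geqslant T-4\delta$. The first of them begins no earlier than $t_k-4\delta$, and all of them end by $T$. This completes the proof of (i) and (ii).

Suppose that $S_k\uparrow S_\infty<\infty$ and only finitely many steps end with an intervention. Eventually all steps are ordinary and completed, with the same counter $m$. The process
\[
s\mapsto\Big(s,\int_0^sb(\hat X_t)\,dt+\int_0^s\sigma(\hat X_t)\,dW_t\Big)
\]
then moves by $\delta_m$ infinitely often before $S_\infty$. But $|\hat X-X|\leqslant\gamma+2\delta$, so $\hat X$ is pathwise bounded on $[0,S_\infty)$. Hence this process has a limit at $S_\infty$ almost surely, and (iii) follows.
\end{proof}

\begin{lemma}\label{L:Track}
Under assumption \textup{\textbf{(H)}}, for every $K\geqslant1$ there is a constant $C_K$, independent of $\eta$, $\gamma$, $\delta$ and the impulse control, such that
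\[
\P(\zeta\leqslant K,\ m_\zeta\leqslant K)\leqslant C_K\sqrt\delta/\gamma .
\]
If \textup{\textbf{(H$_0$)}} also holds and $\delta/\gamma$ is small enough, then $\zeta=\infty$ a.s. for every impulse control.
\end{lemma}

\begin{proof}
During step $k$ put $\Delta_s:=\Lambda^{-m_k}(X_s-\hat X_s)$. We have
\[
|\hat X_s-x_k|\leqslant\delta_{m_k}+\delta_k\leqslant\gamma/2,
\]
and so $|\Delta_\zeta|\geqslant\Lambda^{-m_\zeta}\gamma/2$ on $\{\zeta<\infty\}$.

At a completion, $|\Delta|$ increases by at most $\delta_k$. At an intervention,
\[
|\Gamma_j(X_s,\xi)-\Gamma_j(x_k,a)|\leqslant\Lambda\big(|X_s-\hat X_s|+\delta_{m_k}+\delta_k\big)+L\delta_{m_k},
\]
so $|\Delta|$ increases by at most $\delta_k+(1+L)\delta_{m_k}$. The upward jumps of $|\Delta|$ therefore add up to at most $(4+2L)\delta$. The same is true of $\phi:=(\delta+|\Delta|^2)^{1/2}$.

By It\^o's formula, the drift of $\phi$ is at most $\beta\phi$ in ordinary steps, where $\beta:=L+L^2/2$. In late steps it is at most $L+L^2/(2\sqrt\delta)$, and these steps last at most $8\delta$ altogether. Since $\phi_0=\sqrt\delta$, the positive process $e^{-\beta s}\phi_s$ is dominated by a local martingale starting from $C\sqrt\delta$, where $C$ depends only on $L$. A nonnegative local martingale is a supermartingale. We stop it after $l$ steps and let $l\to\infty$, obtaining
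\[
\E\big[e^{-\beta\zeta}\Lambda^{-m_\zeta}\one_{\{\zeta<\infty\}}\big]\,\gamma/2\leqslant C\sqrt\delta .
\]
This proves the first claim.

Under \textbf{(H$_0$)} the process $\Delta$ has no martingale part. If $T=\infty$, then $|\Delta|$ is nonincreasing within each step, so $|\Delta|\leqslant(4+2L)\delta$. If $T<\infty$, Gronwall's lemma gives $|\Delta|\leqslant(4+10L)e^{LT}\delta$. In both cases failure is impossible for small $\delta/\gamma$.
\end{proof}

We can now define the profile $\alpha^*$. Given a record $h$ and a time $s$ not earlier than its last entry, run the walk with the interventions in $h$ and no others. Suppose that $s\in[S_k,S_{k+1})$ and that $s$ lies in phase $q$ of step $k$. Write $A_q$ for the set $A_0$, or $A_q(\nu')$, attached to $\nu_k$ by Proposition \ref{P:DPP}. We put
\[
\alpha_j^*(s,\omega,h):=\begin{cases}a_j(\nu_k),& j\in A_q,\\ \mathrm{wait},& j\notin A_q.\end{cases}
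\]
In all other cases, and in particular from the time of a failure on, everybody waits. These maps are adapted, Borel in $h$, and constant on a right neighbourhood of every $s$. Hence they are strategies.

\section{Existence of Equilibria}\label{S:Exist}

We attach to step $k$ a \emph{promised payoff} $Y^k_s\in\R^N$, for $s\in[S_k,R_{N+1}]$:
\[
Y^k_s:=\begin{cases}
\E[u^1(\nu')\,|\,\F_s]&\text{in phase }0,\\
u^q(\nu')&\text{in phase }q\geqslant1,\\
u^{N+1}(\nu')&\text{at }s=R_{N+1}.
\end{cases}
\]
Its entries are bounded by $2NB$, and $Y^k_{S_k}=V(\nu_k)$ by \eqref{E:DPP}. The \emph{result} of the step is
\[
G^k:=\begin{cases}
\hat r^j(x_k,a)+V(\nu_{k+1})&\text{if an intervention leads to }\nu_{k+1}=(\nu_k)_{j,a},\\
Y^k_{S_{k+1}}&\text{otherwise.}
\end{cases}
\]

Given a history $H$, let $\Omega_H\in\F_\theta$ be the event that the walk driven by $H$ has not failed up to time $\theta$ included. On $\Omega_H$, let $k_0$ be the step in progress at $\theta$ once the $\mu$ interventions of $H$ have been processed. For $k\geqslant k_0$ put $\theta_k:=\theta\vee S_k$. The next lemma shows that within one step no deviation improves on the promised payoff.

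\begin{lemma}\label{L:Step}
Under assumption \textup{\textbf{(H)}}, suppose that after $H$ all players other than $i$ follow $\alpha^*$. Then, on the part of $\Omega_H$ where $k\geqslant k_0$ and step $k$ takes place,
\[
\E[G^k_i\,|\,\F_{\theta_k}]\leqslant Y^k_{\theta_k,i}.
\]
Equality holds if player $i$ also follows $\alpha^*$.
\end{lemma}

\begin{proof}
We drop the superscript $k$ and write $S:=S_{k+1}$.

\emph{Step 1.} We show that $G_i\leqslant Y_{S,i}$. Only a step that ends with an intervention, say in phase $q$, needs attention.

If $A_q=\emptyset$, the intervention is made by $i$, so $G_i\leqslant M_i$ by Proposition \ref{P:DPP}(i). Moreover $Y_S\geqslant M$. For $q\geqslant1$ this is condition (a). For $q=0$ it holds because $u^1(\nu')\geqslant M$ for \emph{every} chance child $\nu'$.

If $A_q\neq\emptyset$, put $j:=\min A_q$. Then $Y_S=y^j$, also when $q=0$, by Proposition \ref{P:DPP}(iii). Suppose first that the intervention is made by $i$. The priority rule forces $i\leqslant j$, and hence $G_i\leqslant M_i\leqslant y^j_i$. Suppose next that it is made by another player. If $i\neq j$, that player is $j$, and $G=y^j$. If $i=j$, then $A_q$ is a race $\{j,j'\}$, and $G_i=y^{j'}_j\leqslant M_j=Y_{S,i}$.

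\emph{Step 2.} Suppose that $\theta_k<R_{q+1}\leqslant S$ for some $q\geqslant1$. Nobody has intervened during the nonempty interval $[R_q\vee\theta_k,R_{q+1})$, so $A_q\subset\{i\}$. Conditions (a) and (b) then give $u^{q+1}_i(\nu')\leqslant u^q_i(\nu')$. Together with Step 1, this yields
\[
G_i\leqslant Y_{S',i},\qquad\text{where }S':=(S\wedge R_1)\vee\theta_k .
\]
Since $Y$ is a bounded martingale on $[S_k,R_1]$, we have $\E[Y_{S'}|\F_{\theta_k}]=Y_{\theta_k}$, and the inequality follows.

If everybody follows $\alpha^*$, any intervention is made by $j=\min A_q$ with the action $a_j(\nu_k)$. Also, only phases with $A_q=\emptyset$ are passed. Hence $G=Y_{S'}$, and equality holds.
\end{proof}

We now come to the main result.

\begin{theorem}[Existence Theorem]\label{T:Main}
Under assumption \textup{\textbf{(H)}}, for every $\eps>0$ and $K\geqslant1$ there exists a profile $\alpha^*$, admissible after every history, with the following properties.
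\begin{enumerate}
\item[\textup{(i)}] It is an $\eps$-equilibrium after every history with $\theta\leqslant K$ and $\mu\leqslant K$. In particular, it is an $\eps$-Nash equilibrium.
\item[\textup{(ii)}] If $\Lambda=1$, the restriction $\mu\leqslant K$ can be dropped. Thus, if $T<\infty$ and $K\geqslant T$, the profile is an $\eps$-equilibrium after every history.
\item[\textup{(iii)}] If \textup{\textbf{(H$_0$)}} holds, then for every history $H$, every player $i$ and every strategy $\alpha_i$,
\[
J_i(H;\alpha_i,\alpha^*_{-i})\leqslant J_i(H;\alpha^*)+\eps\qquad\P\text{-a.s.}
\]
\end{enumerate}
Under $\alpha^*$, the conditional expected discounted number of interventions after any history is bounded by a constant independent of $\eps$ and $K$.
\end{theorem}

\begin{proof}
The constants $C$ and $C_1$ below depend only on the data of the game. Fix $\eta$ as in Section \ref{S:DPP}. Choose $\gamma>0$ such that all the functions $f_i$, $g_i$, $r^j_i$ vary by at most $\eta/4$ when $x$ and $\xi$ vary by at most $\gamma$. Let $\delta\leqslant\min\{\eta,\gamma/4\}$ satisfy
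\begin{equation}\label{E:delta}
(e^{8\rho\delta}-1)(C_0+1)\leqslant\eta/4 .
\end{equation}
Let $\alpha^*$ be the profile of Section \ref{S:Strat}. Fix $H$, $i$ and $\alpha_i$.

Outside $\Omega_H$ the profile $\alpha^*$ makes no further intervention, so a deviation gains at most $2B$ there. In Steps 1--4 we work on $\Omega_H$.

We consider two plays after $H$. The \emph{conforming play} is generated by $\alpha^*$. The \emph{deviating play} is generated by $(\alpha_i,\alpha^*_{-i})$ and cut after $p$ interventions. If the cut is reached before a failure, we treat it as a failure at the very beginning of the next step, and we let $\zeta$ denote its time. Lemma \ref{L:Step} holds trivially for that step.

\emph{Step 1. The fictitious payoff.} For $k\geqslant k_0$ put $d_k:=e^{-\rho(t_k+4\delta-\theta)}$. By Lemma \ref{L:Clock}(i),
\begin{equation}\label{E:disc}
d_k\leqslant e^{-\rho(s-\theta)}\leqslant e^{8\rho\delta}d_k\leqslant2d_k,\qquad s\in[\theta_k,S_{k+1}].
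\end{equation}
Define the reward of step $k$ by
\[
w_k:=\begin{cases}
\hat r^j(x_k,a)&\text{for an intervention leading to }(\nu_k)_{j,a},\\
f(x_k)\int_0^{t_{k+1}-t_k}e^{-\rho s}ds&\text{for a completed ordinary step},\\
g(x_k)&\text{for a completed late step},\\
Y^k_\zeta&\text{for a failure.}
\end{cases}
\]
Then $d_kG^k=d_kw_k+d_{k+1}Y^{k+1}_{S_{k+1}}$, where terms that refer to steps after the end of the walk are zero. Put
\[
Z_l:=\sum_{k_0\leqslant k<k_0+l}d_kw_k+d_{k_0+l}\,Y^{k_0+l}_{\theta_{k_0+l}},\qquad l\geqslant0 .
\]
The vector $Z_0$ is determined by $H$, so it is the same for the two plays. By Lemma \ref{L:Step}, we have $\E[Z_l|\F_\theta]=Z_0$ in the conforming play, and $\E[Z_{l,i}|\F_\theta]\leqslant Z_{0,i}$ in the deviating play. In either play, let $\mathcal N$ be the sum of $d_k$ over the steps $k\geqslant k_0$ that end with an intervention.

\emph{Step 2. Admissibility and passage to the limit.} The terms of $Z_l$ that do not come from interventions have absolute values adding up to at most $C$. Indeed $d_k\leqslant1$, and
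\[
\sum_{k\geqslant k_0}d_k\int_0^{t_{k+1}-t_k}e^{-\rho s}ds\leqslant\int_0^Te^{-\rho s}ds .
\]
In the conforming play, we sum the identity $\E[Z_l|\F_\theta]=Z_0$ over the players, use \eqref{E:rhat}, and let $l\to\infty$. This gives
\begin{equation}\label{E:N}
\E[\mathcal N\,|\,\F_\theta]\leqslant C .
\end{equation}
By \eqref{E:disc} the interventions do not accumulate, and by Lemma \ref{L:Clock}(iii) neither do the steps. Each intervention prescribed by $\alpha^*$ costs at most $C_0+1$. Hence $\alpha^*$ is admissible after $H$, and the last assertion of the theorem holds.

In both plays the walk either stops or runs for an infinite time, in which case $d_k\to0$. Thus $Z_l$ converges to $\hat\Pi:=\sum_{k\geqslant k_0}d_kw_k$. In the conforming play, $|Z_l|\leqslant C(1+\mathcal N)$. In the deviating play, $Z_{l,i}$ is a sequence bounded by a constant depending on $p$, minus the nondecreasing sum of the fictitious costs of player $i$. Dominated and monotone convergence give
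\begin{equation}\label{E:virt}
\E[\hat\Pi_i|\F_\theta]=Z_{0,i}\ \text{ (conforming)},\qquad\E[\hat\Pi_i|\F_\theta]\leqslant Z_{0,i}\ \text{ (deviating)}.
\end{equation}

\emph{Step 3. Comparison with the true payoff.} Until a failure we have $|X_s-x_k|<\gamma$ in step $k$. By \eqref{E:delta} and \eqref{E:disc}, the true running gain on $[\theta,\zeta\wedge T]$ differs by at most $C\eta$ from
\[
\sum_{k\geqslant k_0}d_kf_i(x_k)(S_{k+1}-\theta_k).
\]
Replacing $S_{k+1}-\theta_k$ with $t_{k+1}-t_k$ changes this sum by at most $C\delta$, by Lemma \ref{L:Clock}(ii) and the bound $\theta-S_{k_0}\leqslant8\delta$. Since $t_{k+1}-t_k\leqslant\delta$, the new sum is within $C\eta$ of the running part of $\hat\Pi_i$. If $\zeta=\infty$, the two terminal terms also differ by at most $C\eta$.

Consider an intervention at time $s$ in step $k$. Let $r$ be the true lump sum of player $i$, and let $r':=r^j_i(x_k,a)$. Then $|r-r'|\leqslant\eta/4$, and the corresponding term of $\hat\Pi_i$ is $d_k(r'+\eta)$. If the intervention is prescribed by $\alpha^*$, then $|r|\leqslant C_0+1$, and \eqref{E:delta} and \eqref{E:disc} give
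\[
|e^{-\rho(s-\theta)}r-d_kr'|\leqslant d_k\eta/2 .
\]
If it is made by player $i$, then $r<0$, and so
\[
e^{-\rho(s-\theta)}r\leqslant d_kr\leqslant d_k(r'+\eta/4).
\]

After $\zeta$ the opponents of player $i$ make no intervention. He then collects at most $Be^{-\rho(\zeta-\theta)}$, and in the conforming play at least $-Be^{-\rho(\zeta-\theta)}$. The failure term of $\hat\Pi_i$ is bounded by $2NBe^{-\rho(\zeta-\theta)}$. Altogether, with $\Theta:=e^{-\rho(\zeta-\theta)}\one_{\{\zeta<\infty\}}$,
\begin{align}
\Pi_i^p&\leqslant\hat\Pi_i+C_1\eta-\tfrac12\eta\mathcal N+C_1\Theta&&\text{(deviating)},\label{E:up}\\
\Pi_i&\geqslant\hat\Pi_i-C_1\eta-\tfrac32\eta\mathcal N-C_1\Theta&&\text{(conforming)}.\label{E:low}
\end{align}

\emph{Step 4. The failure term.} Choose an integer $K_1\geqslant4C_1/\eta$ such that $K_1\geqslant T$ if $T<\infty$, and $C_1e^{-\rho K_1}\leqslant\eta$ if $T=\infty$. Take $p\geqslant K_1$. In the deviating play, let $F$ be the event that the walk fails by time $\theta+K_1$, having processed fewer than $K_1$ interventions after $H$. Such a failure is not caused by the cut, so $F$ does not depend on $p$. Let $F^*$ be the same event for the conforming play.

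If at least $K_1$ interventions after $H$ are processed before a failure, then $\mathcal N\geqslant K_1\Theta/2$ by \eqref{E:disc}. If $\zeta>\theta+K_1$, then $C_1\Theta\leqslant\eta$. Therefore
\[
C_1\Theta\leqslant\eta+\tfrac12\eta\mathcal N+C_1\one_F,
\]
and the same holds in the conforming play with $F^*$ in place of $F$. We insert these bounds in \eqref{E:up} and \eqref{E:low}. In \eqref{E:up} the terms in $\mathcal N$ cancel, so no bound on the number of interventions provoked by the deviator is needed. Using \eqref{E:N} and \eqref{E:virt}, and letting $p\to\infty$, we find on $\Omega_H$
\begin{equation}\label{E:final}
J_i(H;\alpha_i,\alpha^*_{-i})-J_i(H;\alpha^*)\leqslant C\eta+C_1\P(F|\F_\theta)+C_1\P(F^*|\F_\theta).
\end{equation}

\emph{Step 5. Choice of the parameters.} We first choose $\eta$ so that $C\eta\leqslant\eps/2$ in \eqref{E:final}. This fixes $\gamma$ and $K_1$. Suppose that $\theta\leqslant K$ and $\mu\leqslant K$. By Lemma \ref{L:Track}, each of the events $\Omega\setminus\Omega_H$, $F$ and $F^*$ has probability at most $C_{K+K_1}\sqrt\delta/\gamma$, uniformly in $H$, $i$ and $\alpha_i$. Taking $\delta$ small, we obtain (i).

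If $\Lambda=1$, the factor $\Lambda^{-m_\zeta}$ in the proof of Lemma \ref{L:Track} equals one. The bound of that lemma then holds for $\P(\zeta\leqslant K)$, and (ii) follows in the same way. Under \textbf{(H$_0$)} and for small $\delta$, the three events are null for every history, and \eqref{E:final} gives (iii).
\end{proof}

\begin{rmk}
The impulses $\Gamma_j(x,\xi)=x+\xi$ of \cite{C13} have $\Lambda=1$, so part (ii) applies to them. No inclusion between the action sets is needed, and the costs need not be subadditive or monotone in time. Exactly zero-sum payments violate \eqref{E:friction}, but they satisfy it as soon as an arbitrarily small fixed fee is lost at each intervention. We do not know whether the almost sure bound in (iii) holds without \textbf{(H$_0$)}.
\end{rmk}

\section{Counterexamples}\label{S:Ex}

We show that the friction condition, the error $\eps$ and the dependence on the record are all needed. The examples are \emph{switching games}. The state consists of the time and of a mode in a finite set, which changes only through interventions. We take $T<\infty$, $\rho=0$, $f=0$ and finite action sets. The players may still use $W$ as a public signal.

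We identify the modes with the unit vectors of a Euclidean space. Every map from modes to modes is then $1$-Lipschitz, and it has a $1$-Lipschitz extension by Kirszbraun's theorem. Hence the examples satisfy \textbf{(H$_0$)} and all of \textbf{(H)}, except that the first violates \eqref{E:friction}.

Suppose that the costs $c_i$ and the gains $\chi_{ij}$ are positive constants. Let $Q$ be the matrix with $Q_{ij}=\chi_{ij}/c_i$ and $Q_{ii}=0$. Condition \eqref{E:friction} asks for a positive row vector $v=(\lambda_ic_i)$ such that $vQ<v$ in every entry. By the Perron--Frobenius theorem, it holds exactly when the spectral radius of $Q$ is less than one. For two players this means $\chi_{12}\chi_{21}<c_1c_2$. We do not treat the case of spectral radius one.

\begin{proposition}
If the spectral radius of $Q$ is greater than one, there is a switching game with these costs and gains that has no $1$-Nash equilibrium.
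\end{proposition}

\begin{proof}
Approximating the Perron eigenvector, we find positive integers $n_i$ such that $\sum_{j\neq i}\chi_{ij}n_j>c_in_i$ for all $i$. Place $\sum_in_i$ modes on a circle, and let player $i$ own $n_i$ of them. An intervention by the owner of the current mode advances the mode by one position. Other interventions leave it unchanged. At time $T=1$ the owner of the current mode pays a penalty $P>N(1+\max_ic_in_i)$.

Let $\alpha$ be admissible after the initial history. Some player $i$ pays the penalty with probability at least $1/N$. Let him follow $\alpha_i$ on $[0,t)$, and from time $t$ on intervene exactly when he owns the mode. Let $\Sigma_t$ be his net lump sum before $t$.

Every full turn of the circle, and every intervention by a non-owner, now gives him a positive net amount. His net lump sum from $t$ on is therefore always at least $-c_in_i$, and it tends to $+\infty$ if there are infinitely many interventions. If there are finitely many, he does not own the final mode. By Fatou's lemma, the deviation yields at least $\E[\Sigma_t]-c_in_i$. As $t\uparrow1$, the limit of this bound exceeds his payoff under $\alpha$ by at least $P/N-c_in_i>1$.
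\end{proof}

\begin{proposition}
There is a two-player game satisfying \textup{\textbf{(H)}} and \textup{\textbf{(H$_0$)}} that has no $0$-Nash equilibrium.
\end{proposition}

\begin{proof}
Take $T=2$, no gains, and the cost $1+|t-1|$ at time $t\in[0,2]$. The first intervention, if made by player $j$, moves the mode from $0$ to the absorbing mode $j$. The terminal payoffs are $g(0)=(0,0)$, $g(1)=(3,0)$ and $g(2)=(3/2,3)$. Moving first at time $t$ thus yields $\ell(t):=2-|t-1|$, and later interventions only cost their author.

Suppose that $\alpha$ is an equilibrium. Let $\vartheta_j$ be the first time at which $\alpha_j$ does not wait, given the empty record. By Blumenthal's law, either $\vartheta_1=0$ a.s. or $\vartheta_1>0$ a.s. In the first case player 1 gets at most $1$, whereas waiting until time $1$ gives him at least $3/2$.

In the second case, the positive Brownian stopping time $\vartheta_1\wedge1$ is announced by strictly smaller stopping times. So player 2 can get arbitrarily close to $\E[\ell(\vartheta_1\wedge1)]$. His realized payoff is at most $\ell(\vartheta_1\wedge1)$, with equality only if $\vartheta_2=1<\vartheta_1$. Hence $\vartheta_2=1<\vartheta_1$ a.s. Player 1 then gets at most $3/2$, whereas moving at time $1$ gives him $2$ by priority. Both cases are contradictory.
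\end{proof}

Call a strategy \emph{memoryless} if it depends on the record only through the current mode. It may depend on time and on the whole path of $W$, so this class contains all pure Markov strategies.

\begin{proposition}
There is a three-player game satisfying \textup{\textbf{(H)}} and \textup{\textbf{(H$_0$)}} in which, for $\eps<1/12$, no memoryless profile is an $\eps$-equilibrium after all histories with $\mu\leqslant2$.
\end{proposition}

\begin{proof}
We use a cyclic pattern of preferences, in the spirit of Flesch, Thuijsman and Vrieze \cite{FTV97}. Take $T=1$, costs equal to $1$, and no gains. The modes are $j$, $j^*$ and $\partial_j$, with $j$ taken modulo $3$, and the initial mode is $1$. In mode $j$, player $j$ may \emph{pass} to $j+1$ or \emph{exit} to $j^*$, while an intervention by $i\neq j$ leads to $\partial_i$. The modes $j^*$ and $\partial_j$ are absorbing. The nonzero terminal payoffs are
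\[
g_j(j^*)=9,\qquad g_j((j+1)^*)=10,\qquad g_j(\partial_j)=-1000,\qquad g_j(\partial_i)=10\quad(i\neq j).
\]
Let $H(\theta,j)$ be the history in which mode $j$ is reached by at most two passes at time $0$, and nothing else happens until $\theta$. Suppose that a memoryless profile is an $\eps$-equilibrium after all these histories, with $\eps<1/12$.

\emph{Step 1.} Consider the play after $H(t,j)$, for a deterministic $t$. Every player secures $0$ by waiting, so each mode $\partial_i$ is reached with probability at most $(10+\eps)/1010<0.01$. Player $j$ secures $8$ by exiting at once. Hence the play ends in $j^*$ or $(j+1)^*$ with probability at least $(8-\eps-0.2)/10>3/4$.

Fix $t_l\uparrow1$. Let $D_j$ be the random set of times at which one of the plays after the histories $H(t_l,j')$, $l\geqslant1$, $j'=1,2,3$, enters $j^*$. This set is locally finite in $[0,1)$. Let $E_j$ be the event that it accumulates at $1$. The reverse Fatou lemma gives $\P(E_j\cup E_{j+1})\geqslant3/4$ for each $j$. Since
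\[
\sum_j\one_{E_j\cup E_{j+1}}\leqslant2+\sum_j\one_{E_j\cap E_{j+1}},
\]
there is a $j$ with $\P(E_j\cap E_{j+1})\geqslant1/12$.

\emph{Step 2.} For $t<t'<1$ define the stopping times
\[
\theta:=t\wedge\inf D_j,\qquad\theta':=t'\wedge\inf\big(D_{j+1}\cap[\theta,1)\big).
\]
The profile is memoryless. So on $\{\theta\in D_j\}$ player $j$ exits at once after $H(\theta,j)$, and he gets at most $8$.

Let him instead wait until $\theta'$, pass if $\theta'\in D_{j+1}$, exit otherwise, and never act again. He always gets at least $8$. If $\theta'\in D_{j+1}$ he gets at least $9$, because player $j+1$ exits immediately after the pass. Therefore
\[
\eps\geqslant\P(\theta\in D_j,\ \theta'\in D_{j+1}).
\]
Letting $t'\uparrow1$ and then $t\uparrow1$, we get $\eps\geqslant\P(E_j\cap E_{j+1})\geqslant1/12$, a contradiction.
\end{proof}

\end{document}
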